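# Symplectic contraction beyond horospherical degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilgert, Manon and Martens constructed contraction maps for one kind of degeneration of singular, noncompact varieties: the horospherical one. We prove that contraction maps exist for every Rees degeneration of a semi-projective variety that comes from a nonnegative filtration and has generically reduced special fibre. There is no hypothesis on the singularities or on properness of the moment map. The maps are equivariant and preserve the moment map. We deduce that every Hamiltonian $K$-space has a contraction for each such torus-equivariant degeneration of the basic affine space with integral special fibre. The main tool is a Hamiltonian version of Thom's first isotopy lemma with convex constraints on the velocity.

## 1. Introduction

A *contraction map* is a continuous, proper, surjective map that restricts to a symplectomorphism on a dense open set.

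### Previous results

- Harada and Kaveh [HK], building on Ruan [Ru] and Nishinou–Nohara–Ueda [NNU], obtained contraction maps for degenerations of *smooth projective* varieties from the gradient-Hamiltonian flow.
- Hilgert, Manon and Martens [HMM, Theorem 1.1] constructed an equivariant, moment-preserving contraction map $\Phi_X:X\to X^{\rm sc}$ for every Hamiltonian $K$-space. For semi-projective varieties they identify it with the limit of the flow of the *horospherical* degeneration [HMM, Theorem 6.1]. Lane [La] showed that $\Phi_X$ is Poisson when $X$ is a manifold.
- Hoffman and Lane [HL] treated singular quasi-projective varieties under additional hypotheses which ensure that the stratumwise gradient-Hamiltonian flow exists and is continuous. They verified these for a class of toric degenerations of the basic affine space, and obtained toric contractions of Hamiltonian $K$-spaces.
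- For proper toric degenerations, Murata and Bossinger [MB] take a different approach through Thom–Mather retractions, and state a stratified version of the integrable-system theorem of [HK].

For a general singular variety the gradient-Hamiltonian flow is discontinuous (§4.3), so it has to be modified.

### New results

Let $V,W$ be Hermitian vector spaces. Give $M=V\times\mathbb P(W)$ the product Kähler form $\omega$, using any fixed positive multiple of the Fubini–Study form. Let a compact Lie group $K$, possibly trivial, act unitarily on $V$ and $W$, with standard moment map $\mu$. Subvarieties are reduced but may be reducible.

Call a one-parameter subgroup $\gamma:\mathbb C^*\to GL(V)\times GL(W)$ *admissible* if it commutes with $K$, the group $\gamma(S^1)$ is unitary, and the weights of $\gamma$ on $V$ are nonnegative. For a closed subvariety $X\subset M$, let
$$\mathcal X=\overline{\{(\gamma(t)x,t):x\in X,\ t\neq0\}}\subset M\times\mathbb C .$$
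This is a flat family. We write $X_t$ for its scheme-theoretic fibres.

Every Rees degeneration defined by a finitely generated, $K$-stable, nonnegative increasing filtration has this form. To see this, pass to a Veronese subring, take $V^*$ and $W^*$ to contain generators, and split their filtrations orthogonally. This includes the finitely generated degenerations of [HMM, §3.1], and in particular the horospherical ones (with coweight in the derived group).

By a *stratification* we mean a finite partition into $K$-stable, smooth, equidimensional, locally closed subvarieties that satisfies Whitney's conditions, with the frontier of each stratum contained in strata of smaller dimension. Canonical Whitney stratifications [Te] provide one compatible with any finite list of $K$-stable subvarieties.

**Theorem A.** *Let $\gamma$ be admissible and fix a stratification of $M$. There is a continuous proper map $M\times[0,1]\to M$, $(x,t)\mapsto\phi_t(x)$, with $\phi_1=\mathrm{id}$ and the following properties.*

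1. *Each $\phi_t$ is $K$-equivariant, and $\mu\circ\phi_t=\mu$.*
2. *For $t>0$, $\phi_t$ is a homeomorphism that maps each stratum $S$ symplectomorphically onto $\gamma(t)S$.*
3. *If $X$ is a closed union of strata, then $\phi_0(X)=X_0$ as sets.*
4. *Suppose in addition that $X$ has pure dimension $d$ and $X_0$ is generically reduced. Let $\partial X$ be the union of the strata of $X$ of dimension less than $d$, and put*
$$U_0=X_0^{\rm sm}\setminus(\partial X)_0,\qquad U=X\cap\phi_0^{-1}(U_0).$$
*Then $U$ is a dense open subset of full measure in $X\setminus\partial X$, and $\phi_0:U\to U_0$ is a symplectomorphism.*

For a single $X$ we may take $X^{\rm sm}$ as a stratum. Then $U_0=X_0^{\rm sm}$, because a flat morphism is smooth near a smooth point of a fibre. This gives:

**Corollary.** *Let $X\subset M$ be a closed, $K$-stable subvariety of pure dimension, with $X_0$ generically reduced. There is a $K$-equivariant contraction map $\Phi:X\to X_0$ with $\mu\circ\Phi=\mu$. It maps a dense open subset of full measure symplectomorphically onto all of $X_0^{\rm sm}$.*

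For example, suppose $X_0$ is toric for a torus whose compact part acts unitarily. Composing its moment map with $\Phi$ gives a completely integrable system on $X$, in the sense of [HK], whose image is the moment polyhedron of $X_0$.

In §4 we extend the Corollary to arbitrary flat projective families. We also show that the stratified symplectic structure of $X$ depends only on the linearized line bundle, so enlarging the embedding to accommodate a filtration costs nothing.

Our second theorem concerns arbitrary Hamiltonian $K$-spaces, in the sense of [HMM, §2.4]. Let $K$ be connected, with maximal torus $T$ and Weyl chamber $\Delta$. Let $Y$ be the left implosion of $T^*K$. It is a Hamiltonian $(K\times T)$-space, and we write its $T$-moment map as $-\nu$, where $\nu:Y\to\Delta$.

Choose any finite generating set $\Pi$ of the monoid of dominant weights. By [GJS, §6] and [HMM, Appendix A], $Y$ is the basic affine space of $K_{\mathbb C}$, embedded in a sum $V=\bigoplus_{\varpi\in\Pi}V_\varpi$ of irreducible $K$-modules. The torus $T$ acts on each summand by a character, and
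$$\nu(z)=\tfrac12\sum_{\varpi}|z_\varpi|^2\,\varpi .$$
If $EX$ denotes the implosion of $X$, then by definition $X^{\rm sc}=(EX\times Y)/\!/_0T$.

**Theorem B.** *Let $L\subset K$ be a closed subgroup. Let $\gamma:\mathbb C^*\to GL(V)$ be admissible for $L\times T$, with $Y_0$ reduced and irreducible. For every Hamiltonian $K$-space $X$ there is a contraction map*
$$\Phi_X^\gamma:X\longrightarrow X^\gamma:=(EX\times Y_0)/\!/_0T$$
*that is $L$-equivariant and preserves the $L$-moment map. It maps a dense open subset of $X$ symplectomorphically onto a manifold that is stable under every unitary transformation of $V$ commuting with $T$ and preserving $Y_0$.*

Theorem 1.1 of [HMM] is the case $\gamma=1$, $L=K$, and it is an ingredient of our proof. The spaces in [HL] come from particular toric $Y_0$. Theorem B applies to every $T$-stable nonnegative filtration of $\mathbb C[Y]$ whose associated graded ring is a finitely generated domain.

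Unlike $\Phi_X$, our maps depend on choices and have no closed formula.

## 2. A Hamiltonian isotopy lemma

Let $\mathbb D\subset\mathbb C$ be open and let $I\subset\mathbb D\cap\mathbb R$ be an open interval. Suppose that $M\times\mathbb D$ is stratified and that the coordinate $t$ is a submersion on every stratum. Put $N=M\times I$.

Let $\Sigma_k\subset N$ be the trace of the strata whose fibres over $\mathbb D$ have complex dimension $k$. Put $Z_k=\bigcup_{j\le k}\Sigma_j$. Then $Z_k$ is closed, and $\Sigma_k$ is a closed submanifold of $N\setminus Z_{k-1}$.

For $p=(x,t)\in N$, let
$$A_p=\{a\in T_xM:\ \partial_t+a\text{ is tangent to the stratum through }p\}.$$
This is an affine space parallel to a complex subspace of $T_xM$. Let $P_p$ be the orthogonal projection onto $A_p$, and put $n(p)=P_p(0)$. Up to sign, $\partial_t+n$ is the stratumwise gradient-Hamiltonian field. For a function $f$ on $N$, define $u_f$ by $\omega(u_f,\cdot)=d_Mf$.

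Complex Whitney stratifications satisfy Verdier's condition (w) [Ve], by a theorem of Teissier [Te, Ch. V]. The condition says that, in local coordinates near a point of a stratum $\mathcal S$, a unit vector tangent to $\mathcal S$ at $q$ lies within $C|p-q|$ of the tangent space at $p$ to the stratum through $p$.

Apply this to the vector $(a,1)$, and divide the approximating vector by its last coordinate. We find that for $q_0\in\Sigma_j$ and $c>0$ there is $C$ such that
$$\operatorname{dist}(a,A_p)\le C|p-q|\tag{1}$$
for all $p\in N$ and $q\in\Sigma_j$ near $q_0$, and all $a\in A_q$ with $|a|\le c$.

**Proposition 1.** *Let $B\subset TM\times I$ be open, with convex fibres $B_p$ containing $0$ and $n(p)$. Let $\varepsilon:N\to(0,\infty)$ be continuous, and let $O_k\subset N$ be an open neighbourhood of $\Sigma_k$ for each $k$.*

*There is a continuous $K$-invariant function $H$ on $N$, differentiable along $M$, such that $v=u_H$ is continuous and:*

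1. *$v(p)\in A_p$ and $\operatorname{dist}(v(p),B_p)<\varepsilon(p)$ for all $p$.*
2. *$v=n$ on $\Sigma_k\setminus\bigcup_{j<k}O_j$.*
3. *The integral curves of $\partial_t+v$ are unique, and each stays in one stratum. The local flow is continuous and $K$-equivariant, and it preserves $\mu$. On each stratum it is smooth and preserves the symplectic forms of the fibres.*

*Proof.* We correct the Hamiltonian one dimension at a time, so that its vector field is rugose in the sense of [Ve].

**Step 1: a constraint preserved by the projections.** Define
$$\Gamma_p=\{sa:\ 0\le s\le1,\ a\in A_p\cap B_p\},\qquad
\Omega_p=\{b:\operatorname{dist}(b,\Gamma_p)<\varepsilon(p)\}.$$
Both sets are convex and contain $0$, and $\Gamma_p\subset B_p$.

The set $\Omega=\bigcup_p\Omega_p$ is open in $TM\times I$. Indeed, if $a\in A_q\cap B_q$ and $p\to q$, then (1) gives $a_p\in A_p$ with $a_p\to a$. Since $B$ is open, $a_p\in B_p$ for $p$ near $q$.

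For $a\in A_p\cap B_p$ and $0\le s\le 1$ we have
$$P_p(sa)=sa+(1-s)n(p)\in A_p\cap B_p .$$
As $P_p$ is $1$-Lipschitz, it follows that
$$P_p(\Omega_p)\subset\Omega_p.\tag{2}$$

**Step 2: the inductive claim.** Start with $H_{-1}=0$. We construct continuous invariant functions $H_k$, differentiable along $M$, with $v_k=u_{H_k}$ continuous, such that:

- (a) $H_k$ is smooth on $N\setminus Z_{k-1}$.
- (b) $v_k(p)\in\Omega_p$ for all $p$.
- (c) $v_k=v_{k-1}$ on $Z_{k-1}$ and outside $O_k$, and $v_k(p)=P_p(v_{k-1}(p))$ on $\Sigma_k$.
- (d) Near each point of $\Sigma_j$ with $j\le k$, we have $|v_k(p)-v_k(q)|\le C|p-q|$ for $p\in N$ and $q\in\Sigma_j$.

By (c), $v_k(p)\in A_p$ on $Z_k$.

Suppose $H_{k-1}$ is given. Put $N'=N\setminus Z_{k-1}$ and $\delta(p)=\min(1,\operatorname{dist}(p,Z_{k-1}))$. Along $\Sigma_k$ consider the smooth invariant field
$$w(p)=P_p(v_{k-1}(p))-v_{k-1}(p).$$
It is orthogonal to the fibres of $\Sigma_k\to I$. These are complex submanifolds, so $\omega(w,\cdot)$ annihilates their tangent spaces.

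Since $t$ is a submersion on $\Sigma_k$, the normal space of a fibre in $M$ is the normal space of $\Sigma_k$ in $N$. A tubular neighbourhood and averaging over $K$ therefore give a smooth invariant function $f$ on $N'$ with $f=0$ and $u_f=w$ along $\Sigma_k$.

By (2) and the openness of $\Omega$, there is an invariant open neighbourhood $O\subset N'\cap O_k$ of $\Sigma_k$ on which $v_{k-1}+u_f$ takes values in $\Omega$. Shrink $O$, keeping it invariant, so that for every $p\in O$ there is $p'\in\Sigma_k$ with
$$\operatorname{dist}(p,p')<\delta(p),\qquad |u_f(p)|<|w(p')|+\delta(p).\tag{3}$$
This is possible because the condition is open and holds on $\Sigma_k$ with $p'=p$.

**Step 3: the cutoff.** Choose smooth invariant functions $\psi_i\ge0$, $i\ge1$, with compact supports in $O$ that are locally finite in $N'$. Require $\sum\psi_i\le1$, with equality on $\Sigma_k$. For constants $c_i>0$ put
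$$h=\sum_i c_i\,\psi_i\tanh(f/c_i).$$
Then $u_h=\chi u_f+e$, where
$$\chi=\sum_i\psi_i\operatorname{sech}^2(f/c_i)\in[0,1],\qquad e=\sum_i c_i\tanh(f/c_i)\,u_{\psi_i}.$$
On $\Sigma_k$ we have $\chi=1$ and $e=0$, so $u_h=w$ there.

For $p\in O$, the segment from $v_{k-1}(p)$ to $v_{k-1}(p)+u_f(p)$ lies in $\Omega_p$. By compactness there is $\eta_i>0$ such that, for all $p\in\operatorname{supp}\psi_i$, the $\eta_i$-neighbourhood of this segment lies in $\Omega_p$ and $\eta_i\le\delta(p)^2$. Choose $c_i$ with
$$c_i\,(1+\max|u_{\psi_i}|)\le2^{-i-1}\eta_i .$$
Then $|h(p)|$ and $|e(p)|$ are at most half the largest $\eta_i$ with $p\in\operatorname{supp}\psi_i$. Hence $v_{k-1}+u_h$ takes values in $\Omega$, and $|h|,|e|\le\delta^2$.

Extend $h$ by zero to $Z_{k-1}$. Since $|h|\le\delta^2$, it is differentiable there with zero derivative. Put $H_k=H_{k-1}+h$. Properties (a), (b) and (c) hold, and (d) holds for $j=k$ by smoothness.

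Now let $j<k$ and work near a point of $\Sigma_j$. For $q\in\Sigma_j$ and $p'\in\Sigma_k$, the inductive hypothesis and (1) give
$$|w(p')|\le C\Big(|v_{k-1}(p')-v_{k-1}(q)|+\operatorname{dist}\big(v_{k-1}(q),A_{p'}\big)\Big)\le C'|p'-q|.$$
For $p\in O$, choose $p'$ as in (3). We have $\delta(p)\le\operatorname{dist}(p,q)$, and so $\operatorname{dist}(p',q)\le2\operatorname{dist}(p,q)$. Therefore
$$|u_h(p)|\le|w(p')|+2\delta(p)\le C''|p-q|.$$
Outside $O$ we have $u_h=0$. This proves (d), and also the continuity of $v_k$ along $Z_{k-1}$. The induction is complete.

**Step 4: integration.** Take $H=H_{\dim M}$. Assertions 1 and 2 follow from (b) and (c).

Integral curves exist by Peano's theorem. Near a point of $\Sigma_j$, choose coordinates $(y,y')$ on $N$ with $\Sigma_j=\{y'=0\}$. Tangency and (d) give $|\dot y'|\le C|y'|$ along every integral curve. By Gronwall's inequality, the set of times that a curve spends in $\Sigma_j$ is open. This holds for every $j$, so the curve stays in one $\Sigma_j$, and hence in one stratum.

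On $\Sigma_j$ the field $v$ equals $u_{H_j}$, and $H_j$ is smooth near $\Sigma_j$. So integral curves are unique, and the flow on $\Sigma_j$ is the restriction of a smooth Hamiltonian flow. A continuous field with unique integral curves has a continuous local flow [Ha, Theorem V.2.1].

Finally, invariance of $H$ gives equivariance. It also gives $d\langle\mu,\zeta\rangle(v)=\pm\,d_MH(\zeta_M)=0$ for $\zeta\in\mathfrak k$. ∎

## 3. Proof of Theorem A

Embed $\mathbb P(W)$ isometrically in a Euclidean space by rescaled orthogonal projectors, so that $M$ is a closed semialgebraic submanifold. We use the standard facts on semialgebraic choice, monotonicity and dimension [vdD]. For $x=(z,[w])\in M$, put $r(x)=(1+|z|^2)^{1/2}$. This function is proper and $1$-Lipschitz.

Stratify $M\times\mathbb C^*$ by the sets $\mathcal S=\{(\gamma(t)x,t):x\in S\}$. This is a stratification because it is the image of a product stratification under an automorphism. Take $I=(0,2)$.

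Let $\xi(x)=\frac{d}{ds}\big|_{s=0}\gamma(e^s)x$. Since $\gamma(S^1)$ is unitary, $\xi=\nabla\rho$. Here $\rho$ is $\frac12\sum a_i|z_i|^2$ plus a smooth function on $\mathbb P(W)$, and the $a_i$ are the weights on $V$. Since $a_i\ge0$, we may normalize so that $\rho\ge0$.

We have $\xi(x)/t\in A_{(x,t)}$. So $n$ is the component of $\xi/t$ normal to the fibre of the stratum, and
$$t|n|^2=\langle\xi,n\rangle,\qquad t|n|\le|\xi|\le Cr.\tag{4}$$

### 3.1 Two semialgebraic estimates

The first is a Łojasiewicz inequality that is uniform at infinity. The curve-selection argument follows Kurdyka [Ku].

**Lemma 2.** *There are $C_1>0$ and $0<\theta<1$ such that $t^\theta|n(x,t)|<C_1r(x)^2$ on $N$.*

*Proof.* The function $F(t)=\sup_x|n(x,t)|/r(x)^2$ is semialgebraic, and $F\le C/t$ by (4). Choose a semialgebraic curve $x(t)$ with
$$|n(x(t),t)|/r(x(t))^2\ge F(t)/2.$$
On some interval $(0,t_0)$ the curve is $C^1$, its Euclidean coordinates $x_i$ are monotone, and $(x(t),t)$ lies in one stratum. There $\dot x\in A_{(x,t)}$, so $|\dot x|\ge|n|$. Since $1+x_i^2\le Cr^2$,
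$$\int_0^{t_0}F\,dt\le2\int_0^{t_0}\frac{|\dot x|}{r^2}\,dt\le C\sum_i\int_0^{t_0}\frac{|\dot x_i|}{1+x_i^2}\,dt<\infty .$$
Near $0$, a semialgebraic function is either zero or asymptotic to a multiple of a power of $t$. Integrability gives $F=O(t^{-\theta})$ for some $\theta<1$. ∎

**Lemma 3.** *Let $(D_t)$ be a semialgebraic family of subsets of a Euclidean space, each of real dimension at most $\ell$. Let $D$ be a compact semialgebraic set of dimension less than $\ell$. For $0<\delta\le1$, the part of $D_t$ within distance $\delta$ of $D$ has Hausdorff measure $\mathcal H^\ell$ at most $C\delta$, uniformly in $t$.*

*Proof.* We use two standard bounds [YC, Ch. 5]. The $\delta$-neighbourhood of $D$ is covered by $O(\delta^{1-\ell})$ balls of radius $2\delta$. By the Cauchy–Crofton formula, $D_t$ has measure $O(\delta^\ell)$ in each such ball, uniformly in the family. ∎

### 3.2 The flow and its limit

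Apply Proposition 1 with
$$B_{(x,t)}=\{b:\ t|b|^2<\langle\xi,b\rangle+1,\ \ t^\theta|b|<C_1r^2\},\qquad \varepsilon=\frac1{1+|\xi|}.\tag{5}$$
The set $B$ is open and fibrewise convex. It contains $0$, and it contains $n$ by (4) and Lemma 2.

For a stratum $S$, let $O_S$ be the set of $(x,t)\in N$ such that

- $\operatorname{dist}((x,t),\mathcal S\cap N)<t$, and
- $x\notin X_t$ for every closed union of strata $X$ that does not contain $S$.

This is an open neighbourhood of $\mathcal S\cap N$. Take $O_k=\bigcup_{\dim S=k}O_S$.

Write the resulting field as $v=b+e$ with $b\in B$ and $|e|<\varepsilon$. Since $t<2$,
$$t|v|^2\le2t|b|^2+4\le2\langle\xi,v\rangle+8,\tag{6}$$
$$|v|\le C_2\,r^2t^{-\theta}.\tag{7}$$
By (6) and (4), $|v|\le Cr/t$. Hence every trajectory exists on all of $(0,2)$. Let $\phi_t$ be the flow from time $1$ to time $t$. Parts 1 and 2 of Theorem A hold for $t>0$.

**Convergence.** Put $x(t)=\phi_t(x)$. Integrating (6), and using $\xi=\nabla\rho$ and $\rho\ge0$, we get
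$$\int_t^1s|\dot x(s)|^2\,ds\le 2\rho(x)-2\rho(x(t))+8\le2\rho(x)+8 .$$
The Cauchy–Schwarz inequality now gives
$$r(x(t))\le r(x)+\int_t^1|\dot x|\,ds\le r(x)+\sqrt{(2\rho(x)+8)\log(1/t)} .$$
Substitute this into (7). For $x$ in a compact set,
$$|\dot x(t)|\le C\,(1+\log(1/t))\,t^{-\theta},$$
which is integrable at $0$. So $\phi_t$ converges locally uniformly to a continuous map $\phi_0$. Part 1 passes to the limit.

**Properness.** Given $R$, choose $t_0\in(0,1)$ with $\int_0^{t_0}C_2(R+1)^2t^{-\theta}dt<1$. Suppose $r(\phi_t(x))\le R$ for some $t\in[0,1]$. If $t\le t_0$, then (7) shows that $r(\phi_s(x))$ cannot reach $R+1$ for $s\in[t,t_0]$. So in all cases $r(\phi_s(x))\le R+1$ for some $s\in[t_0,1]$. The bound $|v|\le Cr/t_0$ on this interval then bounds $r(x)$ in terms of $R$.

**Part 3.** Clearly $\phi_0(X)\subset X_0$. Conversely, the holomorphic function $t$ is nonconstant on every component of $\mathcal X$, so it is an open map. Each $y\in X_0$ is therefore a limit of points $y_i\in X_{t_i}$ with $t_i>0$ real and $t_i\to0$. Write $y_i=\phi_{t_i}(x_i)$ with $x_i\in X$. By properness a subsequence of $(x_i)$ converges to some $x\in X$, and $\phi_0(x)=y$.

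### 3.3 Part 4

Let $y\in U_0$. Near $(y,0)$ the family $\mathcal X$ is smooth over $\mathbb C$ and misses the family of $\partial X$. So on $\mathcal X\cap\{t\in\mathbb R\}$ the field $\partial_t+n$ extends smoothly across $t=0$ near $(y,0)$. Its flow there is ordinary symplectic parallel transport.

Points of $\mathcal X\cap N$ near $(y,0)$ lie in no $O_S$ with $\dim S<d$. For $S\subset\partial X$ this follows from the first condition defining $O_S$, and for $S\not\subset X$ from the second. By Proposition 1(2), $v=n$ at these points.

For small $s>0$, parallel transport gives an open symplectic embedding $g_s$ of a neighbourhood of $y$ in $U_0$ into $\gamma(s)(X\setminus\partial X)$. By uniqueness for smooth differential equations, exactly one trajectory in $\mathcal X$ ends at a given point $y'$ of this neighbourhood, namely the one through $g_s(y')$. Hence $U\subset X\setminus\partial X$, and $\phi_0:U\to U_0$ is a bijection with local inverses $\phi_s^{-1}\circ g_s$. It is therefore a symplectomorphism.

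Finally, let $E\subset X\setminus(\partial X\cup U)$ be compact. For large $R$, the set $\phi_0(E)$ lies in
$$D=(X_0\setminus U_0)\cap\{r\le R\}.$$
Since $X_0$ is generically reduced, $\dim_{\mathbb R}D<2d$.

On complex submanifolds the symplectic volume equals the Hausdorff measure. So $\operatorname{vol}E=\mathcal H^{2d}(\phi_tE)$ for all $t>0$. Given $\delta>0$, the set $\phi_tE\subset X_t$ lies within $\delta$ of $D$ for small $t$. Lemma 3 gives $\operatorname{vol}E\le C\delta$, so $\operatorname{vol}E=0$. Thus $U$ has full measure, and in particular it is dense. This proves Theorem A. ∎

## 4. Complements

### 4.1 Arbitrary projective families

**Proposition 4.** *Let $\mathcal X\subset\mathbb P(W)\times\mathbb C$ be any closed $K$-stable subvariety of pure dimension that is flat over $\mathbb C$, with $X_0$ generically reduced. For all small $s>0$ there is a map $X_s\to X_0$ with the properties in the Corollary.*

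*Proof.* Stratify $\mathbb P(W)\times\mathbb C$ compatibly with $\mathcal X$, with $\mathcal X^{\rm sm}$ as a stratum. The function $t$ has finitely many critical values on the strata. After rescaling $t$, we may assume that $s=1$ and that none of these values lies in $(0,2]$.

Here $r=1$. By (1) and compactness, $n$ is bounded over each interval $[t_0,2]$, so the proof of Lemma 2 applies. Define $B$ by the second inequality in (5) alone, and take $\varepsilon=1$. Then $|v|\le Ct^{-\theta}$, so the flow converges uniformly as $t\to0$. The proofs of parts 3 and 4 are unchanged, with $\operatorname{Sing}\mathcal X$ in place of the family of $\partial X$. ∎

### 4.2 Independence of the embedding

**Proposition 5.** *Let $i_j:X\to V_j\times\mathbb P(W_j)$, $j=1,2$, be equivariant closed embeddings that pull $\mathcal O(1)$ back to the same $K$-linearized line bundle. Normalize the two Fubini–Study forms in the same way, and fix a stratification of $X$. Then there is an equivariant homeomorphism of $X$ that intertwines the two moment maps and is a symplectomorphism from $i_1^*\omega$ to $i_2^*\omega$ on every stratum.*

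*Proof.* Write $i_j=(f_j,[s_j])$ and put
$$\iota_t=(f_1,\,tf_2,\,[s_1:ts_2]):X\to M=(V_1\oplus V_2)\times\mathbb P(W_1\oplus W_2).$$
For $t\ne0$ we have $\iota_t=\gamma(t)\iota_1$ with $\gamma$ admissible. The map $(x,t)\mapsto(\iota_t(x),t)$ is a closed embedding of $X\times\mathbb C$. So the product strata and their complement stratify $M\times\mathbb C$, and $t$ is a submersion on all of them.

Apply Proposition 1 with $I=(-1,2)$. Define $B$ by (5) for $t\ge0$, and impose no constraint for $t<0$. This set is open. It contains $n$ at $t=0$, because $\xi=0$ on $\iota_0(X)$ and $n=0$ elsewhere.

The arguments of §3.2 apply, so $\phi_0$ is proper and surjective. It is now also a flow map of Proposition 1. Hence it is injective, and a symplectomorphism on each stratum. It identifies the structure induced by $\iota_1$ with that induced by $\iota_0$, which is the structure induced by $i_1$. Now exchange the two indices and compose. ∎

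### 4.3 Examples

*The uncorrected flow fails.* Let $X=\{y(y-x+1)=0\}\subset\mathbb C^2$ and $\gamma(t)=t\cdot\mathrm{id}$, so that $X_t=\{y(y-x+t)=0\}$. From time $1$ to time $t$, the gradient-Hamiltonian flow fixes the first line and translates the second by $\frac{1-t}2(-1,1)$. For $t<1$ it has no continuous extension to the node $(1,0)$.

*Negative weights cannot be allowed.* Let $X=\{y=x+xy\}\cong\mathbb C^*$ and $\gamma(t)=t^{-1}\cdot\mathrm{id}$. Then $X_0=\{y=x\}$ is smooth. Theorem A would give a homeomorphism $\mathbb C^*\to\mathbb C$.

*Generic reducedness is necessary in the projective case.* If $X$ is projective and $X_0$ has a multiple component, then $(X_0)_{\rm red}$ has smaller degree than $X$, and so smaller volume. No open subset of full measure in $X$ embeds symplectically in it.

## 5. Proof of Theorem B

We transfer a contraction of $Y$ to all Hamiltonian $K$-spaces by reduction, as in [HMM] and [HL]. The new difficulty is that the moment image of $X$ may be very small, for instance a single coadjoint orbit. We therefore need density in *every* level of $\nu$.

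We recall some facts from [GJS, §6]. For the open faces $\sigma$ of $\Delta$, the sets
$$Y^\sigma=Y\cap\nu^{-1}(\sigma)\cong K/[K_\sigma,K_\sigma]\times\sigma$$
are the $K_{\mathbb C}$-orbits in $Y$. The torus $T$ acts on $Y^\sigma$ through a free action of $T/(T\cap[K_\sigma,K_\sigma])$, which has dimension $\dim\sigma$. The ring $\mathbb C[Y]=\bigoplus_\lambda R_\lambda$ is graded by the dominant weights, all of which occur. The closure $\overline{Y^\sigma}$ has ideal $\bigoplus_{\lambda\notin\bar\sigma}R_\lambda$.

Whitney's conditions hold at generic points of each orbit, and hence everywhere by homogeneity. So the orbits and $V\setminus Y$ stratify $V$. Apply Theorem A to this stratification and the group $L\times T$. We obtain maps $\phi_t$ with $\nu\circ\phi_t=\nu$.

Fix a face $\sigma$ and put $Y'=(\overline{Y^\sigma})_0$. The filtration defined by $\gamma$ is $T$-stable, so
$$\mathbb C[Y']=\bigoplus_{\lambda\in\bar\sigma}\operatorname{gr}R_\lambda .$$
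This is a subring of the domain $\mathbb C[Y_0]$, so $Y'$ is reduced and irreducible. Theorem A(4) gives a symplectomorphism $\phi_0:U\to U_0$. Here $U\subset Y^\sigma$ is open, and
$$U_0=(Y')^{\rm sm}\cap\nu^{-1}(\sigma)$$
is Zariski open and dense in $Y'$.

**Lemma 6.** *For every $\lambda\in\sigma$, the set $U\cap\nu^{-1}(\lambda)$ is dense in $Y\cap\nu^{-1}(\lambda)$.*

*Proof.* Put $m=\dim_{\mathbb C}Y^\sigma-\dim\sigma$ and $Z=Y'\setminus U_0$. Choose orthonormal coordinates $z_i$ on $V$, adapted to the summands, so that $\nu=\frac12\sum|z_i|^2\varpi_i$.

**Step 1: $(Z\cap\nu^{-1}(\lambda))/T$ has real dimension less than $2m$.** For a set of indices $\Lambda$, let $V_\Lambda$ be the set of vectors with support exactly $\Lambda$, and put $c_\Lambda=\sum_{i\in\Lambda}\mathbb R_{>0}\varpi_i$. A $T_{\mathbb C}$-orbit in $V_\Lambda$ has complex dimension $\dim c_\Lambda$. It meets $\nu^{-1}(\lambda)$ if and only if $\lambda\in c_\Lambda$, and then it does so in a single $T$-orbit [Fu, §4.2]. So the dimension in question is
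$$\max_{\Lambda:\ \lambda\in c_\Lambda}2\big(\dim_{\mathbb C}(Z\cap V_\Lambda)-\dim c_\Lambda\big).$$

The intersection of the cones $c_\Lambda$ containing $\lambda$ is rational, so it contains a lattice point. Replacing $\lambda$ by this point does not decrease the maximum. If $\Lambda_0$ is the support of a generic point of $Y'$, then $c_{\Lambda_0}=\sigma$, by the description of $\mathbb C[Y']$. So the new point still lies in $\sigma$, and in this step we may assume that $\lambda$ is integral.

The Kempf–Ness theorem for a character [Ki, §6] then identifies $(Y'\cap\nu^{-1}(\lambda))/T$ with $\operatorname{Proj}\bigoplus_k\mathbb C[Y']_{k\lambda}$. This variety is irreducible. Its function field lies in $\mathbb C(Y')^{T}$, so it has dimension at most $m$. The quotient of $Z$ is a closed subvariety. It is a proper subvariety, because $\lambda\in c_{\Lambda_0}$ implies that a generic orbit of $Y'$ meets $\nu^{-1}(\lambda)$. This proves Step 1.

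**Step 2: a closed semialgebraic set $Q\subset V$ meets every $T$-orbit in a finite nonempty set.** For a set of indices $J$, let $Q_J$ consist of the $z$ such that $z_j\in\mathbb R_{\ge0}$ for $j\in J$ and
$$\varpi_i\in\operatorname{span}\{\varpi_j:\ j\in J,\ |z_j|\ge|z_i|\}\quad\text{for every }i.$$
Each $Q_J$ is closed and semialgebraic. Put $Q=\bigcup_JQ_J$.

Given $z$, order the indices by decreasing $|z_i|$. Let $J$ consist of the indices whose weight is not in the span of the earlier weights. These weights are linearly independent, so an element of $T$ moves $z$ into $Q_J$.

Suppose that $z$ and $gz$ both lie in $Q_J$, with $g\in T$. Then $g^{\varpi_j}=1$ whenever $j\in J$ and $z_j\neq0$. By the span condition, $g^{\varpi_i}$ is a root of unity of bounded order whenever $z_i\ne0$. So there are only finitely many possibilities for $gz$.

**Step 3: volume.** Let $E=(Y\cap\nu^{-1}(\lambda))\setminus U$. This set is compact and $T$-stable, and $\phi_0(E)=Z\cap\nu^{-1}(\lambda)$. Put
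$$D=Q\cap\phi_0(E),\qquad D_t=Q\cap\gamma(t)Y^\sigma\cap\nu^{-1}(\lambda).$$
By Steps 1 and 2, $D$ is a compact semialgebraic set of dimension less than $2m$.

For $t>0$, the quotient $(\gamma(t)Y^\sigma\cap\nu^{-1}(\lambda))/T$ is a Kähler manifold of real dimension $2m$. Thus $\dim D_t=2m$. The map $\phi_t$ induces a symplectomorphism between the quotients at times $1$ and $t$. The projection to the quotient is a Riemannian submersion, so it does not increase $\mathcal H^{2m}$. Therefore
$$\operatorname{vol}(E/T)=\operatorname{vol}(\phi_t(E)/T)\le\mathcal H^{2m}(Q\cap\phi_t(E)).$$

The set $Q$ is closed, and $\phi_t\to\phi_0$ uniformly on $E$. So for any $\delta>0$, the set $Q\cap\phi_t(E)\subset D_t$ lies within $\delta$ of $D$ for small $t$. Lemma 3 gives $\operatorname{vol}(E/T)=0$. Hence $E$ has empty interior in the level set. ∎

*Proof of Theorem B.* Let $\mu_E:EX\to\Delta$ be the moment map of the implosion. Then
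$$X^{\rm sc}=\{(x,y)\in EX\times Y:\ \mu_E(x)=\nu(y)\}/T,$$
and $X^\gamma$ is given by the same formula with $Y_0$ in place of $Y$.

The map $\phi_0:Y\to Y_0$ is continuous, proper and surjective. It is $(L\times T)$-equivariant and preserves both moment maps. So $\mathrm{id}\times\phi_0$ induces a map $\Psi:X^{\rm sc}\to X^\gamma$. This map is continuous, proper and surjective, because these properties survive base change and the quotient by a compact group. It is also $L$-equivariant and preserves the $L$-moment map. By [HMM, Theorem 1.1], the same properties hold for
$$\Phi_X^\gamma=\Psi\circ\Phi_X .$$

Let $\sigma$ be the principal face of $X$. Let $X_\sigma=X^o\cap\mu^{-1}(\sigma)$ be the principal cross-section of the top piece $X^o$. It is a symplectic manifold on which $[K_\sigma,K_\sigma]$ acts trivially. By [HMM, Proposition 4.3], $\Phi_X$ maps the dense open set $K\cdot X_\sigma$ symplectomorphically onto $(X_\sigma\times Y^\sigma)/\!/_0T$. This is a reduction by a free action of $T/(T\cap[K_\sigma,K_\sigma])$.

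By Lemma 6, any pair $(x,y)$ with $\mu_E(x)=\nu(y)\in\sigma$ is a limit of pairs $(x,y')$ with $y'\in U$ and $\nu(y')=\nu(y)$. So the open subset $(X_\sigma\times U)/\!/_0T$ is dense. On it, $\Psi$ is the reduction of a symplectomorphism, and so is a symplectomorphism onto $(X_\sigma\times U_0)/\!/_0T$.

Finally, a unitary transformation that commutes with $T$ preserves $\nu$. If it also preserves $Y_0$, it preserves $Y'=Y_0\cap\nu^{-1}(\bar\sigma)$, and hence $U_0$. ∎

## References

- [Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
- [GJS] V. Guillemin, L. Jeffrey, R. Sjamaar, Symplectic implosion, *Transform. Groups* 7 (2002).
- [Ha] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.
- [HK] M. Harada, K. Kaveh, Integrable systems, toric degenerations and Okounkov bodies, *Invent. Math.* 202 (2015); arXiv:1205.5249.
- [HL] B. Hoffman, J. Lane, Stratified gradient Hamiltonian vector fields and collective integrable systems, arXiv:2008.13656.
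- [HMM] J. Hilgert, C. Manon, J. Martens, Contraction of Hamiltonian $K$-spaces, arXiv:1509.06406.
- [Ki] A. King, Moduli of representations of finite dimensional algebras, *Quart. J. Math.* 45 (1994).
- [Ku] K. Kurdyka, On gradients of functions definable in o-minimal structures, *Ann. Inst. Fourier* 48 (1998).
- [La] J. Lane, The geometric structure of symplectic contraction, arXiv:1709.10329.
- [MB] T. Murata, L. Bossinger, Maps to toric varieties, toric degenerations and integrable systems à la Harada–Kaveh, arXiv:2210.13137.
- [NNU] T. Nishinou, Y. Nohara, K. Ueda, Toric degenerations of Gelfand–Cetlin systems and potential functions, *Adv. Math.* 224 (2010).
- [Ru] W.-D. Ruan, Lagrangian torus fibration of quintic hypersurfaces I: Fermat quintic case, *AMS/IP Stud. Adv. Math.* 23 (2001).
- [Te] B. Teissier, Variétés polaires II: multiplicités polaires, sections planes, et conditions de Whitney, Lecture Notes in Math. 961, Springer, 1982.
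- [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
- [Ve] J.-L. Verdier, Stratifications de Whitney et théorème de Bertini–Sard, *Invent. Math.* 36 (1976).
- [YC] Y. Yomdin, G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
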